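\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,cite,appendix}
\usepackage[margin=1in]{geometry}

\newcommand{\bbx}{{\mathbf{X}}}
\newcommand{\bby}{{\mathbf{Y}}}
\newcommand{\bbh}{{\mathbf{H}}}
\newcommand{\bbg}{{\mathbf{G}}}
\newcommand{\bbe}{{\mathbf{E}}}
\newcommand{\bbn}{{\mathbf{N}}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\SD}{{\rm SD}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}

\title{Non-degraded Compound Multi-receiver Wiretap Channels\\ and the Kakeya Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we study Gaussian compound multi-receiver wiretap channels that obey no degradation order and whose state ranges over a continuum. The state is either fixed for the whole transmission or redrawn every $T$ channel uses. We show that the behavior of these channels at high power is governed by the Kakeya problem. We first consider a channel with a single unknown gain, and express its secrecy sum capacity, up to $o(\log P)$, through an extremal problem for lines in $\RR^{T+1}$. Its sum degrees of freedom (d.o.f.) collapse to $1$ if and only if the discretized Kakeya conjecture holds in $\RR^{T+1}$. The same is true of the underlying two-antenna broadcast channel without secrecy, for which the collapse was known for $T=1$. The theorem of Wang and Zahl then gives the collapse for $T=2$. For a fixed state, the collapse implies the Kakeya conjecture for Minkowski dimension in every $\RR^d$, and it follows from the arithmetic Kakeya conjecture. For the states $0,1,\ldots,J$ with $J\to\infty$, it is equivalent to the latter conjecture. Unconditionally, we lower the upper bound on the sum d.o.f.\ from $3/2$ to $1.4031$. We then consider multiple-input multiple-output (MIMO) channels with two groups of users and a group of eavesdroppers, all with uncertain channels and at most $r$ antennas. We find their secure d.o.f.\ regions exactly for $T\le 2$, and to within $4\sqrt{r/\pi}$ for every $T$ and for a fixed state.
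\end{abstract}

\section{Introduction}

The wiretap channel of Wyner~\cite{Wyner} and of Csisz\'ar and K\"orner~\cite{CK} assumes that the transmitter knows the channel law. The {\it compound wiretap channel} drops this assumption. A state is picked from a known set and then stays fixed, and one code must be reliable and secure for all states. Reference~\cite{Liang} finds the secrecy capacity when the eavesdroppers are degraded with respect to the users. Ekrem and Ulukus~\cite{EU} consider two confidential messages for two groups of users, in two communication scenarios. They obtain secrecy capacity regions when the two groups and the eavesdroppers are ordered by a Markov chain, a structure that originates in~\cite{WLSSV}. Their converse proofs depend on this order. Multi-antenna channels are seldom ordered, and here we ask what happens without it.

Much of what is known about the non-degraded case concerns the d.o.f. The basic example is the broadcast channel
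\begin{align}
Y_1=X_1+N_1,\qquad Y_2=X_2+\theta X_1+N_2 \label{basic}
\end{align}
in which the transmitter does not know $\theta$. If it did, the sum d.o.f.\ would be $2$. Weingarten, Shamai and Kramer~\cite{WSK} proved the upper bound $3/2$ when $\theta$ takes at least two values, and conjectured that the sum d.o.f.\ decrease to $1$ as the number of values grows. References~\cite{GJW,MA} disproved this by interference alignment: $3/2$ is achievable for almost every finite set of values. Khisti~\cite{Khisti} brought the same idea to the compound wiretap channel with $M$ transmit antennas, and achieved $1-1/M$ secure d.o.f.\ for any finite number of generic states.

A channel estimate of finite precision leaves a continuum of states. For this case, Lapidoth, Shamai and Wigger~\cite{LSW} conjectured that the d.o.f.\ collapse, and Davoodi and Jafar~\cite{DJ} proved it by the method of aligned image sets. Reference~\cite{MXU} applies that method to secrecy problems. The method requires the gains in different channel uses to have a bounded joint density. A gain that is held constant for even two channel uses has no such density. Block fading and the compound channel itself are therefore not covered, and coherence time is known to change the d.o.f.\ of other networks~\cite{DJ2}. To our knowledge, the best upper bound for (\ref{basic}) in these cases has remained $3/2$.

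In this work, we identify the obstacle. Suppose that $\theta$ is constant over $T$ channel uses, in which the two antennas send $a,b\in\RR^T$. The first user sees $a$, which is the slope of the line $\theta\mapsto b+\theta a$. The second user sees the point of this line at height $\theta$. The first user needs many slopes, and the second user needs the lines to occupy little volume. How little volume can be occupied by lines with many directions is the {\it Kakeya problem} in $\RR^{T+1}$. We prove that this correspondence is exact. Every Kakeya set of small dimension yields a code, and every code that beats time-sharing in d.o.f.\ yields a counterexample to the discretized Kakeya conjecture. In these terms, the result of~\cite{DJ} is the planar case. The three-dimensional theorem of Wang and Zahl~\cite{WZ} settles $T=2$.

For a fixed state, the relevant statement is the arithmetic Kakeya conjecture of Katz and Tao~\cite{KT,GR}. We find the sum d.o.f.\ for every finite set of rational states in terms of its sum-difference exponent. As a result, the conjecture of~\cite{WSK}, which is false for generic states, is equivalent for the states $0,1,\ldots,J$ to the arithmetic Kakeya conjecture.

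Finally, we return to the two scenarios of~\cite{EU}. We show that uncertainty itself orders the receivers by their numbers of antennas, up to an error that is controlled by the Kakeya problem. A separate random walk argument bounds this error by the square root of the number of antennas, without any conjecture. This determines the secure d.o.f.\ regions to first order for large arrays.

We prove no new case of the Kakeya conjecture. For $T\geq 3$ and for a fixed state, we obtain equivalences and bounds, and not the numerical value of the d.o.f. Several of our tools are borrowed. Passing to quantized outputs is as in~\cite{DJ}. The study of Kakeya sets through their slices is due to Bourgain~\cite{Bourgain}, and its entropy form appears in~\cite{GR}. Additive combinatorics was applied to d.o.f.\ problems with rational gains in~\cite{EO}, and codes were built from discrete random variables in~\cite{WSV}. We are not aware of an earlier link between channel uncertainty and Kakeya sets.

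\section{System Model}

All signals are real, all noises are independent and standard Gaussian, and logarithms are to base $2$. The input satisfies $\frac1n\sum_{i=1}^n\EE\|\bbx_i\|^2\le P$. We write
\begin{align}
L=\tfrac12\log P
\end{align}
For a vector $v$, $\fl{v}$ is its coordinatewise integer part, and $[v]_\delta=\fl{v/\delta}$.

Each receiver knows its own channel state, which we regard as a part of its output. The transmitter knows only the state model, which has a coherence time $T\in\{1,2,\ldots,\infty\}$. If $T<\infty$, the state is drawn from a density on a given set, independently in each block of $T$ channel uses. If $T=\infty$, the state is a fixed element of the set, and all requirements must hold uniformly over the set. The latter case is the compound channel.

\subsection{Gaussian MIMO Compound Multi-receiver Wiretap Channels}

The two groups of users and the group of eavesdroppers observe
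\begin{align}
\bby_g=\bbh_g\bbx+\bbn_g,\qquad g\in\{1,2,Z\} \label{mimo}
\end{align}
where $\bbh_g$ is of size $r_g\times M$, and $M\ge r_1\ge r_2\ge r_Z\ge1$. The matrix $\bbh_g$ lies in a compact set $\mathcal{H}_g$ of positive Lebesgue measure, and the matrices in $\mathcal{H}_1$ and $\mathcal{H}_2$ have full row rank. For $T<\infty$, the three matrices are independent.

\subsection{The Channel with a Single Unknown Gain}

We also consider the three-antenna channel
\begin{align}
Y_1=X_1+N_1,\qquad Y_2=X_2+\theta X_1+X_3+N_2,\qquad Y_Z=X_3+N_Z \label{single}
\end{align}
Here the first group has one user, there is one eavesdropper, and the second group is indexed by $\theta\in\Theta$. Unless stated otherwise, $\Theta\subset\RR$ is compact and has positive Lebesgue measure.

\subsection{Comments on the Channel Models}

The first comment is that the sets $\mathcal{H}_g$ may be arbitrarily small balls around unrelated matrices. Thus, no receiver needs to be degraded with respect to another, and no two receivers need to be statistically equivalent.

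The second comment is that (\ref{single}) becomes (\ref{basic}) when we set $X_3=0$ and remove the eavesdropper. Our proofs apply unchanged after this deletion. Hence, every result that we state for (\ref{single}) also holds for the ordinary sum capacity of (\ref{basic}).

\section{Problem Statement and Main Results}

A stochastic encoder maps independent uniform messages $W_1,W_2$, of rates $R_1,R_2$, to $\bbx^n$. Group $g$ must decode $W_g$ with vanishing probability of error. Following~\cite{EU}, we distinguish two scenarios. In the first scenario, we require
\begin{align}
\lim_{n\to\infty}\frac1n I(W_1,W_2;\bby_Z^n)=0 \label{sec1}
\end{align}
In the second scenario, we require (\ref{sec1}) together with
\begin{align}
\lim_{n\to\infty}\frac1n I(W_1;\bby_2^n|W_2)=0 \label{sec2}
\end{align}
The secure d.o.f.\ region consists of the limit points, as $P\to\infty$, of achievable pairs $(R_1,R_2)/L$. The supremum of the achievable $R_1+R_2$ is denoted by $C_\Sigma(P)$, and the sum d.o.f.\ are $d_\Sigma=\limsup_{P\to\infty}C_\Sigma(P)/L$.

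Our results involve the following quantity. For $T<\infty$, let
\begin{align}
\Delta_T(\delta)=\frac1T\sup_{(A,B)}\left\{H([A]_\delta)-\int_0^1H([B+\theta A]_\delta)\,d\theta\right\} \label{Delta}
\end{align}
where the supremum is over arbitrarily dependent random vectors $A,B\in[0,1]^T$. It measures how much more entropy the slope of a random line can have than a typical slice. We also define
\begin{align}
\Delta_\infty(\delta)=\sup_{T<\infty}\Delta_T(\delta),\qquad
\kappa_T=\limsup_{\delta\to0}\frac{\Delta_T(\delta)}{\log(1/\delta)},\quad T\le\infty
\end{align}
Clearly, $0\le\kappa_T\le\kappa_\infty$. The next theorem takes the place of the degradation order in our converse proofs.

\begin{Theo}\label{t_ext}
Let $\bbg$ and $\bbh$ be independent bounded random $k\times M$ matrices with coherence time $T$; for $T=\infty$ they are drawn once. Assume that the total variation distance between the laws of $\bbg$ and $\bbg+\epsilon\bbe\bbh_0$ tends to zero as $\epsilon\to0$, uniformly over $\bbe\in[0,1]^{k\times k}$ and over $\bbh_0$ in the support of $\bbh$. Let $(U,\bbx^n)$ be independent of these matrices and satisfy the power constraint, where $T$ divides $n$ if $T<\infty$. Then,
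\begin{align}
&\frac1nH(\fl{\bbh\bbx}^n|U,\bbh^n)-\frac1nH(\fl{\bbg\bbx}^n|U,\bbg^n)\nonumber\\
&\qquad\le\min\left\{k\Delta_T(P^{-1/2}),~\sqrt{k/\pi}\,L\right\}+o(L)
\end{align}
where the term $o(L)$ does not depend on $n$ or on $(U,\bbx^n)$.
\end{Theo}
The proof is given in Appendix~\ref{a_ext}. The assumption holds whenever $\bbg$ has a density, since translation is continuous in $L^1$. For the same reason, it holds for $\bbg=(\theta,1,1)$ and $\bbh=(1,0,0)$ when $\theta$ has a density.

\subsection{The Channel with a Single Unknown Gain}

We first show that (\ref{Delta}) has an operational meaning.

\begin{Theo}\label{t_cap}
For every $T\le\infty$, the channel in (\ref{single}) satisfies, in the first scenario,
\begin{align}
C_\Sigma(P)=\tfrac12\log P+\Delta_T(P^{-1/2})+o(\log P)
\end{align}
In particular, $d_\Sigma=1+\kappa_T$.
\end{Theo}
The proof is given in Appendix~\ref{a_cap}. The answer depends neither on $\Theta$ nor on the density of $\theta$. It remains to evaluate $\kappa_T$.

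\subsubsection{Finite Coherence Time}

A Kakeya set is a compact subset of $\RR^d$ that contains a unit segment in every direction. A $\delta$-tube is the $\delta$-neighborhood of a unit segment. For $\lambda\in(0,1]$, let $\gamma_d(\lambda)$ be the infimum of the $\gamma\geq0$ for which the following holds for all sufficiently small $\delta$. If $\mathbb{T}$ is a family of $\delta$-tubes in the unit ball of $\RR^d$ with $\delta$-separated directions, and $Y(\tau)\subset\tau$ are measurable sets with $|Y(\tau)|\ge\lambda|\tau|$, then
\begin{align}
\Big|\bigcup_{\tau\in\mathbb{T}}Y(\tau)\Big|\ge\delta^{\gamma}\,\delta^{d-1}\,\#\mathbb{T} \label{kakeya}
\end{align}
Let $\gamma_d=\sup_\lambda\gamma_d(\lambda)$. By the {\it discretized Kakeya conjecture} in $\RR^d$ we mean the statement $\gamma_d=0$. This form of the conjecture follows from the Kakeya maximal function conjecture, and it implies that Kakeya sets have Minkowski dimension $d$.

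We use two known cases. C\'ordoba's estimate~\cite{Cordoba} gives $\gamma_2=0$. Wang and Zahl~\cite[Theorem~1.2]{WZ} prove that for every $\epsilon>0$ there is a $K$ such that, for $d=3$ and small $\delta$, the union in (\ref{kakeya}) has volume at least $\delta^\epsilon\lambda^K\sum_\tau|\tau|$. Hence, $\gamma_3=0$.

\begin{Theo}\label{t_kak}
For every $T<\infty$, there is a $c_T>0$ such that
\begin{align}
c_T\,\lambda\,\gamma_{T+1}(\lambda)\le\kappa_T\le\frac{\gamma_{T+1}}{T},\qquad 0<\lambda\le1 \label{sandwich}
\end{align}
Moreover, if some Kakeya set in $\RR^{T+1}$ has lower Minkowski dimension $D$, then
\begin{align}
\kappa_T\ge\frac{T+1-D}{T} \label{mink}
\end{align}
\end{Theo}
The proof is given in Appendix~\ref{a_kak}. Combining Theorems~\ref{t_cap} and~\ref{t_kak}, we obtain our main result.

\begin{Cor}\label{c_main}
For $T<\infty$, the channel in (\ref{single}) has $d_\Sigma=1$ if and only if the discretized Kakeya conjecture holds in $\RR^{T+1}$. In particular, $d_\Sigma=1$ for $T=1$ and $T=2$.
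\end{Cor}
The case $T=1$ recovers the collapse proved in~\cite{DJ}. Each further dimension in which the conjecture is proved settles one more coherence time.

\subsubsection{Fixed Channel State}

For a finite set $\Theta\subset\mathbb{Q}$ with at least two elements, the sum-difference exponent $\SD(\Theta)\in[1,2]$ is the least $\alpha$ such that
\begin{align}
H(A)\le\alpha\max_{\theta\in\Theta}H(B+\theta A) \label{sd}
\end{align}
for all integer random variables $A,B$ with finite support. Let $\SD^*=\inf_\Theta\SD(\Theta)$. The {\it arithmetic Kakeya conjecture} states that $\SD^*=1$. It is usually written with $H(X-Y)$ on the left and $H(X+rY)$, $r\neq-1$, on the right~\cite{GR}. The substitution $A=X-Y$, $B=Y$, $\theta=1/(1+r)$ gives (\ref{sd}). Katz and Tao~\cite{KT} proved that $\SD^*\le1.67513\ldots$; see also~\cite{GR,Tao}.

\begin{Theo}\label{t_arith}
If $T=\infty$ and $\Theta\subset\mathbb{Q}$ is a finite set with at least two elements, the channel in (\ref{single}) has
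\begin{align}
d_\Sigma=2-\frac{1}{\SD(\Theta)} \label{finite}
\end{align}
Furthermore, $\kappa_\infty\le1-1/\SD^*$.
\end{Theo}
The proof is given in Appendix~\ref{a_arith}. The exponent $\SD(\Theta)$ is invariant under rational affine maps of $\Theta$, and it cannot increase when $\Theta$ is enlarged. Every finite rational set is an affine image of a subset of some $\{0,1,\ldots,J\}$. Thus, we have the following.

\begin{Cor}\label{c_static}
Consider the channel in (\ref{single}).
\begin{enumerate}
\item For $T=\infty$ and $\Theta=\{0,1,\ldots,J\}$, we have $d_\Sigma\to1$ as $J\to\infty$ if and only if the arithmetic Kakeya conjecture holds.
\item For $T=\infty$ and $\Theta$ of positive measure, the arithmetic Kakeya conjecture implies $d_\Sigma=1$. Conversely, $d_\Sigma=1$ implies $\gamma_d=0$ for every $d\ge2$.
\item For every $T\le\infty$ and $\Theta$ of positive measure, $d_\Sigma<1.4031$.
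\end{enumerate}
\end{Cor}
The last part shows that the value $3/2$, which is attained for almost every finite set of states, is not attained on any interval, however short.

\subsection{Gaussian MIMO Compound Multi-receiver Wiretap Channels}

We now turn to (\ref{mimo}). Let $\mathcal{D}_1$ and $\mathcal{D}_2$ be its secure d.o.f.\ regions in the first and second scenarios, and define the time-sharing regions
\begin{align}
\mathcal{T}_1&={\rm conv}\{(0,0),~(r_1-r_Z,0),~(0,r_2-r_Z)\}\\
\mathcal{T}_2&={\rm conv}\{(0,0),~(r_1-r_2,0),~(0,r_2-r_Z)\}
\end{align}

\begin{Theo}\label{t_mimo}
Let $\Gamma=\min\{r_1\kappa_T,\sqrt{r_1/\pi}\}$. For every $T\le\infty$,
\begin{align}
\mathcal{T}_s\subset\mathcal{D}_s\subset\mathcal{T}_s+[0,4\Gamma]^2,\qquad s=1,2
\end{align}
In particular, $\mathcal{D}_s=\mathcal{T}_s$ for $T\le2$. The same equality holds for any finite $T$ with $\gamma_{T+1}=0$, and for $T=\infty$ if the arithmetic Kakeya conjecture is true.
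\end{Theo}
The proof is given in Appendix~\ref{a_mimo}. As an example, take a fixed state, $r$ antennas at every receiver, and $M=2r$. The pairwise upper bound of~\cite{Liang} allows $r$ secure d.o.f.\ for a single message when the sets are small balls in general position. Theorem~\ref{t_mimo} shows that at most $4\sqrt{r/\pi}$ are achievable.

\section{Conclusions}

In this paper, we studied non-degraded compound multi-receiver wiretap channels with a continuum of states. For the channel with a single unknown gain, we showed that the collapse of the d.o.f.\ at coherence time $T$ is equivalent to the discretized Kakeya conjecture in $\RR^{T+1}$, and deduced the collapse for $T=2$. For a fixed state, we related the d.o.f.\ to sum-difference exponents and improved the upper bound $3/2$. For MIMO channels, we found the secure d.o.f.\ regions in both scenarios, exactly for $T\le2$ and up to a square-root term in general.

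We have not determined $\kappa_T$ for $T\ge3$, and Corollaries~\ref{c_main} and~\ref{c_static} show that doing so is a problem in Kakeya theory. We have also treated only real channels. Complex gains lead to complex lines, to which the theorem of~\cite{WZ} does not apply.

\appendix
\appendixpage

\section{Background Information}\label{a_back}

Constants hidden in $O(\cdot)$ may depend on the channel model and on an auxiliary parameter $\epsilon$. They never depend on $P$ or on the input distribution. Outside Appendix~\ref{a_kak}, they do not depend on the block length either. We use the following standard facts about quantization.

\begin{Lem}\label{l_round}
Let $V,V'$ be random vectors in $\RR^m$.
\begin{enumerate}
\item[(a)] If $\EE\|V\|^2\le m\sigma^2$, then $H(\fl V)\le\frac m2\log(1+\sigma^2)+O(m)$.
\item[(b)] If $\|V-cV'\|_\infty\le C$ with $c\ne0$, then $H(\fl V\,|\,\fl{V'})$ and $H(\fl{V'}\,|\,\fl V)$ are $O(m)$, with constants depending on $c$ and $C$.
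\item[(c)] If $N$ is standard Gaussian and independent of $(V,W,S)$, then $I(W;V+N|S)$ and $I(W;\fl V|S)$ differ by $O(m)$.
\end{enumerate}
\end{Lem}
Part (a) is the maximum entropy bound applied to $\fl V$ plus a uniform dither. In (b), each coordinate of one vector leaves boundedly many values for the same coordinate of the other. For (c), we have
\begin{align}
H(\fl V\,|\,V+N)&\le H(\fl V-\fl{V+N})=O(m)\\
I(W;V+N\,|\,\fl V,S)&\le h(V-\fl V+N)-h(N)=O(m)
\end{align}
where the first line uses (a). Applied under a conditioning, (b) also allows translation by any vector that the conditioning determines.

\section{Proof of Theorem~\ref{t_ext}}\label{a_ext}

\subsection{Reduction to One Block}

Let $T<\infty$. Denote the $i$th blocks of $\fl{\bbh\bbx}^n$ and $\fl{\bbg\bbx}^n$ by $Y_i$ and $Z_i$. The telescoping identity of~\cite{CK} gives
\begin{align}
H(\fl{\bbh\bbx}^n|U,\bbh^n)-H(\fl{\bbg\bbx}^n|U,\bbg^n)
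=\sum_{i=1}^{n/T}\big[H(Y_i|U_i,\bbh_i)-H(Z_i|U_i,\bbg_i)\big]
\end{align}
where $U_i$ consists of $U$, $Y^{i-1}$, $Z_{i+1}^{n/T}$ and the matrices of all other blocks. The variable $U_i$ and the $i$th input block are jointly independent of $(\bbg_i,\bbh_i)$. We pick $i$ uniformly and adjoin it to $U_i$, which preserves the power constraint. Thus, it suffices to treat one block of length $m=T$. If $T=\infty$, the codeword is already one block, of length $m=n$. In both cases, $\Delta_m\le\Delta_T$.

From now on, $\bbx$ is an $M\times m$ matrix and $\delta=P^{-1/2}$. By Lemma~\ref{l_round}(a), $H(\fl{\bbx/\sqrt P})=O(m)$. We adjoin $\fl{\bbx/\sqrt P}$ to $U$, which changes each entropy by $O(m)$. Given $U$, the input now lies in a cube of side $\sqrt P$. For a deterministic matrix $\mathbf F$ in a bounded set, define
\begin{align}
f(\mathbf F)=H(\fl{\mathbf F\bbx}\,|\,U)\le km(L+O(1))
\end{align}
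Fix the value of $\bbh$. Let $\bbe\in[0,1]^{k\times k}$ be random and independent of everything else. By the assumption of the theorem,
\begin{align}
\EE f(\bbg+\epsilon\bbe\bbh)\le\EE f(\bbg)+\omega(\epsilon)\,km(L+O(1)) \label{smooth}
\end{align}
where $\omega(\epsilon)\to0$ as $\epsilon\to0$. For each fixed $\bbg$, we will prove
\begin{align}
f(\bbh)&\le\EE f(\bbg+\epsilon\bbe\bbh)+km\Delta_m(\delta)+O(m) \label{b1}\\
f(\bbh)&\le\EE f(\bbg+\epsilon\bbe\bbh)+\sqrt{k/\pi}\,mL+O(m) \label{b2}
\end{align}
for two different laws of $\bbe$. The theorem follows from (\ref{smooth})--(\ref{b2}) by letting $\epsilon\to0$ sufficiently slowly as $P\to\infty$. We denote the rows of $\bbg$ and $\bbh$ by $g_j$ and $h_j$.

\subsection{Proof of (\ref{b1})}

Let $\bbe$ be diagonal, with independent entries $\theta_j$ that are uniform on $[0,1]$. We replace the rows $h_j$ by $g_j+\epsilon\theta_jh_j$ one at a time. At step $j$, let $S$ consist of $U$, the entries $\theta_i$ with $i\ne j$, and the quantized outputs of the other current rows. The entropy lost at this step is
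\begin{align}
H(\fl{h_j\bbx}\,|\,S)-\int_0^1H(\fl{g_j\bbx+\theta\epsilon h_j\bbx}\,|\,S)\,d\theta \label{step}
\end{align}
Given $S$, the vectors $\epsilon h_j\bbx$ and $g_j\bbx$ lie in cubes of side $C\sqrt P$. After translation and division by $C\sqrt P$, they become a pair $(A,B)$ as in (\ref{Delta}). By Lemma~\ref{l_round}(b), (\ref{step}) is at most $m\Delta_m(\delta)+O(m)$. Summing over $j$ gives (\ref{b1}).

\subsection{Proof of (\ref{b2})}

Let the entries of $\bbe$ be independent and uniform on $\{0,1\}$. This law is invariant under permutations of the columns, so we may order the rows of $\bbh$ as we like. Put $V_s=\fl{h_s\bbx}$. We choose at each step the remaining row of largest conditional entropy. The increments of $H(V_1,\ldots,V_s|U)$ are then non-increasing, and
\begin{align}
H(V_1,\ldots,V_s|U)\ge\frac sk f(\bbh) \label{greedy}
\end{align}
Let $Z_j$ be the $j$th row of $\fl{(\bbg+\epsilon\bbe\bbh)\bbx}$, and define
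\begin{align}
\varphi(j,s)=H(Z_1,\ldots,Z_j,V_1,\ldots,V_s\,|\,U,\bbe)
\end{align}
Suppose that $j\ge1$ and $s<k$. Let $Z_j'$ be the value of $Z_j$ after the entry $E_{j,s+1}$ is flipped, and let $S=(Z_1,\ldots,Z_{j-1},V_1,\ldots,V_s)$. Then,
\begin{align}
2\varphi(j,s)&=H(S,Z_j|U,\bbe)+H(S,Z_j'|U,\bbe) \label{w1}\\
&\ge H(S|U,\bbe)+H(S,Z_j,Z_j'|U,\bbe) \label{w2}\\
&\ge\varphi(j-1,s)+\varphi(j,s+1)-O(m) \label{w3}
\end{align}
where (\ref{w1}) holds because the flip preserves the law of $\bbe$ and leaves $S$ unchanged, and (\ref{w2}) is submodularity. Inequality (\ref{w3}) follows from Lemma~\ref{l_round}(b), since $Z_j-Z_j'$ is within $1$ of $\pm\epsilon h_{s+1}\bbx$ in each coordinate.

Now consider a random walk started at $(k,0)$. On tails it moves from $(j,s)$ to $(j-1,s)$, and on heads to $(j,s+1)$. It stops when $j=0$ or $s=k$, which takes fewer than $2k$ steps. The final value of $s$ is $\min\{\Sigma,k\}$, where $\Sigma$ is the number of heads before the $k$th tail. By (\ref{w3}) and (\ref{greedy}),
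\begin{align}
\varphi(k,0)\ge\frac{\EE\min\{\Sigma,k\}}{k}f(\bbh)-O(m) \label{w4}
\end{align}
The probabilities $p_s=\Pr[\Sigma=s]=\binom{k-1+s}{s}2^{-k-s}$ satisfy $(k-s)p_s=(k+s)p_s-(k+s-1)p_{s-1}$, with $p_{-1}=0$. Summing over $0\le s\le k$, we get
\begin{align}
\EE(k-\Sigma)^+=2kp_k=k\binom{2k}{k}4^{-k}\le\sqrt{k/\pi} \label{w5}
\end{align}
Since $\varphi(k,0)=\EE f(\bbg+\epsilon\bbe\bbh)$ and $f(\bbh)\le km(L+O(1))$, (\ref{w4}) and (\ref{w5}) give (\ref{b2}).

\section{Proof of Theorem~\ref{t_cap}}\label{a_cap}

\subsection{Converse}

If $T=\infty$, we draw $\theta$ once, uniformly from $\Theta$. A code for the compound channel also works for this random state. If $T<\infty$, we pad the code so that $T$ divides $n$. A bar denotes the integer part of a noiseless output sequence. By Fano's inequality, (\ref{sec1}) and Lemma~\ref{l_round}(c), the quantities $H(W_1|\bar Y_1)$, $H(W_2|\bar Y_2,\theta^n)$ and $I(W_1,W_2;\bar Y_Z)$ are $O(n)$. With $U=(W_2,\bar Y_Z)$, we therefore have
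\begin{align}
nR_1&\le H(W_1|U)+O(n)\le H(\bar Y_1|U)+O(n) \label{c1}\\
nR_2&\le I(W_2;\bar Y_2|\bar Y_Z,\theta^n)+O(n)\le nL-H(\bar Y_2|U,\theta^n)+O(n) \label{c2}
\end{align}
where the last step uses Lemma~\ref{l_round}(a). We add these bounds and apply Theorem~\ref{t_ext} with $k=1$, $\bbh=(1,0,0)$ and $\bbg=(\theta,1,1)$. This yields $R_1+R_2\le L+\Delta_T(P^{-1/2})+o(L)$.

\subsection{Achievability}

Let $m=T$ if $T<\infty$, and let $m$ be arbitrary otherwise. Put $\delta=P^{-1/2}$, and fix $\epsilon\in(0,1]$ and a pair $A,B\in[0,1]^m$. By Lemma~\ref{l_round}(b), we may round $A$ and $B$ to $\delta\ZZ^m$ at a cost of $O(m)$. Let $V$ be uniform on $\delta\ZZ^m\cap[0,1)^m$, and let $s$ be uniform on $[0,1]$, with $V$, $s$ and $(A,B)$ independent. Over a block of $m$ channel uses, we send
\begin{align}
X_1=\frac{\sqrt P}{4}\,\epsilon A,\qquad X_2=\frac{\sqrt P}{4}\,(V+B+sA),\qquad X_3=0 \label{scheme}
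\end{align}
This meets the power constraint, and the eavesdropper observes only noise. The second group observes
\begin{align}
Y_2=\frac{\sqrt P}{4}\big(V+B+(s+\epsilon\theta)A\big)+N_2
\end{align}
The message $W_1$ selects a codeword of i.i.d.\ symbols $(A,B)$, and $W_2$ selects a codeword of i.i.d.\ symbols $V$. The i.i.d.\ sequence of shifts $s$ is a part of the code.

By Lemma~\ref{l_round}, the first user has
\begin{align}
I(A;Y_1)\ge H([A]_\delta)-O(m) \label{r1}
\end{align}
The second group treats the codeword of $W_1$ as noise. For every $\theta\in\Theta$,
\begin{align}
I(V;Y_2|s)&=I(V,A,B;Y_2|s)-I(A,B;Y_2|V,s)\\
&\ge mL-\EE_sH([B+(s+\epsilon\theta)A]_\delta)-O(m) \label{r2}\\
&\ge mL-\int_0^1H([B+tA]_\delta)\,dt-\epsilon|\theta|mL-O(m) \label{r3}
\end{align}
where (\ref{r2}) follows from $I(V,A,B;Y_2|s)\ge I(V;Y_2|A,B,s)$ and Lemma~\ref{l_round}. Inequality (\ref{r3}) holds because $s+\epsilon\theta$ and $s$ are within $\epsilon|\theta|$ in total variation.

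For $T<\infty$, random coding achieves these rates. For $T=\infty$, we need one code for all $\theta$. The information density of $(V,Y_2)$ given $s$ is at most $H(V)$, and it falls below $-t$ with probability at most $2^{-t}$. Hence, at any rate below $\inf_\theta I(V;Y_2|s)$ per block, the probability of error averaged over codes is exponentially small, uniformly in $\theta$. By the union bound, some code is good for the first user and for all points of a $1/n$-net of $\Theta$ of size $O(n)$. A receiver uses the decoder of the nearest point of the net. At fixed $P$, the two output laws differ in total variation by at most a constant times $n^{-1/2}$, so the error probability vanishes uniformly.

We add (\ref{r1}) and (\ref{r3}), divide by $m$, and optimize over $(A,B)$, and over $m$ if $T=\infty$. This gives
\begin{align}
C_\Sigma(P)\ge L+\Delta_T(\delta)-\epsilon L\max_{\theta\in\Theta}|\theta|-O(1)
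\end{align}
Since $\epsilon$ is arbitrary, the proof is complete.

\section{Proof of Theorem~\ref{t_kak}}\label{a_kak}

In this appendix, $\ell=\log(1/\delta)$, and $c,C$ are positive constants that depend only on $T$ unless stated otherwise. A cell is a cube of the grid $\delta\ZZ^T$, which we identify with its index. Points of $\RR^{T+1}$ are written as $(\theta,y)$.

\subsection{The Upper Bound}

Put $\gamma=\gamma_{T+1}$, and fix $\eta\in(0,1)$ and a pair $(A,B)$. Let $p$ be the law of $[A]_\delta$, and let $q_\theta$ be the law of $[B+\theta A]_\delta$. With $\theta$ uniform on $[0,1]$ and independent of $(A,B)$, the expression in braces in (\ref{Delta}) equals $\EE\xi$, where
\begin{align}
\xi=\log\frac{q_\theta([B+\theta A]_\delta)}{p([A]_\delta)}
\end{align}
Let $\mathcal G$ be the event $p([A]_\delta)\ge\delta^{T+1}$. Since $[A]_\delta$ takes at most $C\delta^{-T}$ values, the complement of $\mathcal G$ contributes at most $C\delta\ell$ to $\EE\xi$. On $\mathcal G$, we have $\xi\le(T+1)\ell$. We claim that, for all $\delta$ below a threshold that does not depend on $(A,B)$,
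\begin{align}
\Pr\big[\mathcal G,~\xi>(\gamma+2\eta)\ell\big]\le\eta \label{claim}
\end{align}
The claim gives $\EE\xi\le(\gamma+2\eta)\ell+\eta(T+1)\ell+C\delta\ell$. Letting $\delta\to0$ and then $\eta\to0$, we get $\kappa_T\le\gamma/T$.

Suppose that (\ref{claim}) fails. Call a pair $(a,b)$ heavy if it satisfies $\mathcal G$ and the set $\Theta_{ab}$ of those $\theta$ with $\xi>(\gamma+2\eta)\ell$ has measure at least $\eta/2$. Heavy pairs have probability at least $\eta/2$. On $\mathcal G$, the value $p([a]_\delta)$ lies in one of at most $C\ell$ intervals $(2^{-j-1},2^{-j}]$. Hence, for some $j$, the heavy pairs in the $j$th class have probability at least $c\eta/\ell$, and their slopes occupy at least $c\eta2^j/\ell$ cells. We keep one pair for each such cell. Define
\begin{align}
S_\theta=\{y:q_\theta(y)>2^{-j-1}\delta^{-\gamma-2\eta}\},\qquad \#S_\theta\le2^{j+1}\delta^{\gamma+2\eta}
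\end{align}
For each retained pair and each $\theta\in\Theta_{ab}$, we have $[b+\theta a]_\delta\in S_\theta$. Therefore, the sets
\begin{align}
Y_{ab}=\{(\theta,y):\theta\in\Theta_{ab},~\|y-b-\theta a\|\le\delta\}
\end{align}
satisfy
\begin{align}
|Y_{ab}|\ge c\eta\delta^T,\qquad\Big|\bigcup Y_{ab}\Big|\le C2^j\delta^{\gamma+2\eta}\delta^T \label{small}
\end{align}

We shrink $\RR^{T+1}$ by a constant factor $c$, so that all the segments $\{(\theta,b+\theta a):0\le\theta\le1\}$ fit in the ball of radius $1/4$. We extend them to unit segments and take their $c\delta$-neighborhoods. A constant fraction of these tubes have $c\delta$-separated directions, because the slopes lie in distinct cells. The image of $Y_{ab}$ fills a fraction $\lambda$ of its tube, where $\lambda>0$ depends only on $\eta$ and $T$. Since $\gamma+\eta>\gamma_{T+1}(\lambda)$, (\ref{kakeya}) gives, for small $\delta$,
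\begin{align}
\Big|\bigcup Y_{ab}\Big|\ge c\,\delta^{\gamma+\eta}\,\delta^T\,\eta2^j/\ell
\end{align}
Together with (\ref{small}), this yields $\delta^\eta\ge c\eta/\ell$, which is false for small $\delta$. This proves (\ref{claim}).

\subsection{The Lower Bounds}

Both lower bounds follow from the next lemma.

\begin{Lem}\label{l_lines}
Let $\mathcal L$ be a set of pairs $(a,b)\in[0,1]^T\times[0,1]^T$ whose slopes $a$ lie in distinct cells, and let $(A,B)$ be uniform on $\mathcal L$. Let $S_\theta$ be sets of cells with $\int_0^1\#S_\theta\,d\theta\le C_0\delta^\gamma\#\mathcal L$, where $C_0\ge1$. Put $p_\theta=\Pr[[B+\theta A]_\delta\in S_\theta]$ and $p=\int_0^1p_\theta\,d\theta$. Then,
\begin{align}
T\Delta_T(\delta)\ge p\gamma\ell-\log C_0-2
\end{align}
\end{Lem}
To prove the lemma, we note that $H([A]_\delta)=\log\#\mathcal L$ and
\begin{align}
H([B+\theta A]_\delta)\le1+p_\theta\log\#S_\theta+(1-p_\theta)\log\#\mathcal L
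\end{align}
Jensen's inequality gives $\int p_\theta\log(\#S_\theta/\#\mathcal L)\,d\theta\le p\log(C_0\delta^\gamma/p)$. The lemma follows because $p\log(1/p)\le1$.

We first prove the left side of (\ref{sandwich}). Let $0<\gamma<\gamma_{T+1}(\lambda)$. For arbitrarily small $\delta$, there is a family of tubes that violates (\ref{kakeya}). A constant fraction of its tubes have directions within a small fixed angle of one axis, which we take as the $\theta$-axis. An affine map with bounded distortion puts these tubes in the slab $0\le\theta\le1$, each within $C\delta$ of a line $y=b+\theta a$ with $a,b\in[0,1]^T$. Each cell contains at most $C$ of the slopes. After discarding all but a constant fraction of the tubes, we obtain a set $\mathcal L$ as in Lemma~\ref{l_lines}.

Let $K$ be the union of the transformed sets $Y(\tau)$. Each of them has volume at least $c\lambda\delta^T$, and $|K|\le C\delta^{\gamma+T}\#\mathcal L$. Let $S_\theta$ be the set of cells whose $C\delta$-neighborhood meets the slice of $K$ at height $\theta$ in measure at least $c\lambda\delta^T/2$. These neighborhoods have bounded overlap, so
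\begin{align}
\int_0^1\#S_\theta\,d\theta\le\frac{C|K|}{\lambda\delta^T}\le\frac{C}{\lambda}\,\delta^\gamma\#\mathcal L
\end{align}
Every slice of a single $Y(\tau)$ has measure at most $C\delta^T$. Its slices therefore have measure at least $c\lambda\delta^T/2$ on a set of heights of measure at least $c'\lambda$, where $c'$ depends only on $T$. At these heights, the cell containing $b+\theta a$ belongs to $S_\theta$. Thus, $p\ge c'\lambda$, and Lemma~\ref{l_lines} gives $\kappa_T\ge c'\lambda\gamma/T$.

We next prove (\ref{mink}). Here the constants may also depend on the Kakeya set $K$. Let $0<\gamma<T+1-D$. For arbitrarily small $\delta$, the $C\delta$-neighborhood of $K$ has volume at most $\delta^\gamma$. We choose $c\delta^{-T}$ unit segments in $K$ with $\delta$-separated directions close to the $\theta$-axis. Since $K$ is bounded, a constant fraction of them cross one slab of thickness $1/4$ completely. We map this slab onto $0\le\theta\le1$ and normalize as above, obtaining a set $\mathcal L$ with $\#\mathcal L\ge c\delta^{-T}$. Let $S_\theta$ consist of all cells that these lines meet at height $\theta$. Then $p=1$ and $\int\#S_\theta\,d\theta\le C\delta^{\gamma-T}\le C\delta^\gamma\#\mathcal L$. Lemma~\ref{l_lines} gives $\kappa_T\ge\gamma/T$, which completes the proof.

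\section{Proof of Theorem~\ref{t_arith}}\label{a_arith}

Fix a finite set $\Theta\subset\mathbb Q$, and put $\alpha=\SD(\Theta)$. We first replace the maximum in (\ref{sd}) by an average. To each pair $(A,B)$, we associate the vector
\begin{align}
\big(\alpha H(B+\theta A)-H(A)\big)_{\theta\in\Theta}
\end{align}
Two independent pairs can be packed into the pair $(A+qA',B+qB')$. For a large integer $q$, this packing adds their vectors. By (\ref{sd}), no sum of such vectors lies in the open negative orthant. The same is then true of the convex cone that they generate. A separating hyperplane gives a probability vector $(w_\theta)$ such that
\begin{align}
H(A)\le\alpha\sum_{\theta\in\Theta}w_\theta H(B+\theta A) \label{weighted}
\end{align}
The same packing extends (\ref{weighted}) to finitely supported vectors in $\ZZ^n$. Since (\ref{weighted}) is linear, it also holds under any conditioning.

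\subsection{Converse for (\ref{finite})}

Inequalities (\ref{c1}) and (\ref{c2}) hold for every fixed $\theta\in\Theta$. We adjoin $\fl{\bbx^n/\sqrt P}$ to $U$ at a cost of $O(n)$, so that $A=\fl{X_1^n}$ and $B=\fl{X_2^n+X_3^n}$ have finite support given $U$. The vector $B+\theta A$ has a fixed denominator and lies within a bounded distance of $\bar Y_2$ in each coordinate. Hence, their entropies given $U$ differ by $O(n)$. Averaging (\ref{c2}) with the weights $w_\theta$ and using (\ref{weighted}), we get
\begin{align}
n(R_1+R_2)\le nL+\Big(1-\frac1\alpha\Big)H(A|U)+O(n)\le\Big(2-\frac1\alpha\Big)nL+O(n)
\end{align}

\subsection{Achievability of (\ref{finite})}

Take integer random variables $A,B\in\{0,\ldots,C\}$ with $H(A)>0$, and let $(A_i,B_i)$, $i\le m$, be independent copies. For $t\in[0,1]^m$, put
\begin{align}
A'=\frac1{Cm}\sum_{i=1}^mt_iA_i,\qquad B'=\frac1{Cm}\sum_{i=1}^mt_iB_i,\qquad\delta=2^{-m(H(A)+\eta)}
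\end{align}
where $\eta>0$. For every $t$, we have $H([B'+\theta A']_\delta)\le mH(B+\theta A)$.

If $t$ is uniform, two distinct integer sequences produce values of $A'$ within $\delta$ of each other with probability at most $2Cm\delta$. There are at most $2^{m(H(A)+\eta/2)}$ typical sequences. By the union bound, for some $t$, the sequence $A^m$ can be recovered from $[A']_\delta$ with an error probability that vanishes as $m\to\infty$. Thus, $H([A']_\delta)\ge mH(A)-o(m)$.

We now use the scheme in (\ref{scheme}) with the scalar pair $(A',B')$, $\epsilon=1$, $s=0$ and $P=\delta^{-2}$. By (\ref{r1}) and (\ref{r2}),
\begin{align}
d_\Sigma\ge1+\frac{H(A)-\max_\theta H(B+\theta A)}{H(A)+\eta}
\end{align}
Letting $\eta\to0$ and optimizing over $(A,B)$ gives $d_\Sigma\ge2-1/\alpha$.

\subsection{The Bound on $\kappa_\infty$}

Let $A,B\in[0,1]^m$, $s\in[0,1]$ and $\ell=\log(1/\delta)$. We apply (\ref{weighted}) to the integer vectors $[\epsilon A]_\delta$ and $[B+sA]_\delta$. As above, rounding costs $O(m)$, and we obtain
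\begin{align}
H([A]_\delta)\le\alpha\sum_{\theta\in\Theta}w_\theta H([B+(s+\epsilon\theta)A]_\delta)+O(m)
\end{align}
We integrate over $s$ and remove the shifts $\epsilon\theta$ as in (\ref{r3}). Since $H([A]_\delta)\le m\ell+O(m)$, this gives
\begin{align}
\Delta_m(\delta)\le\Big(1-\frac1\alpha\Big)\ell+\epsilon\ell\max_{\theta\in\Theta}|\theta|+O(1)
\end{align}
uniformly in $m$. Hence, $\kappa_\infty\le1-1/\SD(\Theta)$ for every $\Theta$, which completes the proof.

\section{Proof of Theorem~\ref{t_mimo}}\label{a_mimo}

\subsection{Achievability}

For a single message, the smallest $I(\bbx;\bby)$ over the intended receivers minus the largest $I(\bbx;\bby)$ over the unintended receivers is an achievable secrecy rate. This is shown in~\cite{Liang} for finitely many states, and in~\cite{SL} for compact sets of Gaussian channels. For $T<\infty$, it applies to blocks, with the state included in the output.

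With an isotropic Gaussian input, the mutual information is at least $r_gL-o(L)$ for a user in group $g$, and at most $r_gL+O(1)$ for any receiver with $r_g$ antennas. This achieves each vertex of $\mathcal T_1$ and $\mathcal T_2$. Time-sharing with independent codes achieves the rest.

\subsection{Converse}

If $T=\infty$, we draw each $\bbh_g$ once, uniformly from $\mathcal H_g$. For $S\subset\{1,2\}$ and $g\in\{1,2,Z\}$, define
\begin{align}
\rho_S(g)=\frac{1}{nL}H(\fl{\bbh_g\bbx}^n\,|\,W_S,\bbh_g^n)
\end{align}
Let $\psi_S(k)$ be the same quantity for a reference $k\times M$ matrix with coherence time $T$, whose entries are independent and uniform on $[0,1]$. We pass to a subsequence, first in $n$ and then in $P$, along which all these quantities converge. Theorem~\ref{t_ext}, applied in both directions, gives
\begin{align}
|\rho_S(g)-\psi_S(r_g)|\le\Gamma \label{close}
\end{align}
The rows of the reference matrix are i.i.d. Hence, as for statistically equivalent receivers~\cite{VV}, the increments of $\psi_S(k)$ are non-increasing in $k$. They lie in $[0,1]$ by Lemma~\ref{l_round}(a).

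By Fano's inequality, (\ref{sec1}) and Lemma~\ref{l_round}(c),
\begin{align}
d_2\le\rho_\emptyset(2)-\rho_{2}(2),\qquad d_1\le\rho_{2}(1)-\rho_{12}(1),\qquad\rho_\emptyset(Z)=\rho_{2}(Z)=\rho_{12}(Z)
\end{align}
Let $t=(\psi_2(r_2)-\psi_2(r_Z))/(r_2-r_Z)$ if $r_2>r_Z$, and let $t=1$ otherwise. Then $t\in[0,1]$, and the increments of $\psi_2$ beyond $r_2$ are at most $t$. We first bound $d_2$:
\begin{align}
d_2&\le[\rho_\emptyset(2)-\rho_\emptyset(Z)]-[\rho_2(2)-\rho_2(Z)]\\
&\le(r_2-r_Z)(1-t)+4\Gamma \label{d2}
\end{align}
where (\ref{d2}) is due to (\ref{close}).

We now bound $d_1$. Let $e=Z$ in the first scenario and $e=2$ in the second. In both cases, $\rho_2(e)=\rho_{12}(e)$, where we use (\ref{sec2}) for the second scenario. Therefore,
\begin{align}
d_1&\le[\rho_2(1)-\rho_2(e)]-[\rho_{12}(1)-\rho_{12}(e)]\\
&\le\psi_2(r_1)-\psi_2(r_e)+4\Gamma \label{d1a}\\
&\le(r_1-r_e)\,t+4\Gamma \label{d1}
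\end{align}
where (\ref{d1a}) follows from (\ref{close}) and the monotonicity of $\psi_{12}$, and (\ref{d1}) follows from the choice of $t$. The point $((r_1-r_e)t,(r_2-r_Z)(1-t))$ lies in the time-sharing region of the corresponding scenario. Thus, (\ref{d2}) and (\ref{d1}) give the outer bound. The last assertions of the theorem follow from Theorems~\ref{t_kak} and~\ref{t_arith}.

\end{document}
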